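# On Optimal Inference with Sparse CCA under Unstructured Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on the leading canonical directions and correlation of two sub-Gaussian vectors of total dimension $d$, from $n$ observations. Only the leading pair of directions is assumed sparse, with sparsity $s$. We construct de-biased estimators that are asymptotically linear with remainder $O(s\log d/n)$, whatever the rank, the other canonical directions and the sparsity of the precision matrices. They yield confidence intervals in polynomial time when $s\log d=o(n^{1/2})$. For $d\ge n^{1+\epsilon}$ we also find the minimax rate for a single loading. It is $n^{-1/2}+s\log d/n$ under approximate sparsity, for all $s\lesssim n/\log d$. Under exact sparsity with $s\le n/\log^7n$, it is $n^{-1/2}+(s/n)\log(e+d/s^2)$.

## 1. Introduction

Many studies measure two large groups of variables on the same subjects and ask which variables carry the association between the groups. Sparse Canonical Correlation Analysis (SCCA) addresses this through a few sparse linear combinations. To decide whether a given variable takes part, one needs a confidence interval for its loading.

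Let $Z_i=(X_i,Y_i)$, $i\le n$, be independent copies of a centered vector $Z=(X,Y)\in\mathbb R^p\times\mathbb R^q$. Its covariance matrix $\Sigma$ has blocks $\Sigma_x,\Sigma_{xy},\Sigma_{yx},\Sigma_y$. The first canonical correlation is
$$\rho_0=\max\{\alpha^T\Sigma_{xy}\beta:\ \alpha^T\Sigma_x\alpha=\beta^T\Sigma_y\beta=1\},$$
and we denote a maximizer by $(\alpha_0,\beta_0)$. Our targets are $\rho_0$ and $\theta^0=(x^0,y^0)=\rho_0^{1/2}(\alpha_0,\beta_0)$. Put $d=p+q$ and $\lambda=(\log d/n)^{1/2}$.

Laha, Huey, Coull and Mukherjee (2023), henceforth LHCM, represented $\theta^0$ as the minimizer of a smooth loss and analyzed a one-step bias correction. Their main theorem assumes that $\Sigma_{xy}$ has fixed rank and that all canonical directions are sparse. It also requires an accurate estimator of the inverse Hessian $\Phi^0$ of the loss, which they obtain when the columns of $\Phi^0$ are sparse. They leave open whether this estimator can be avoided, and they conjecture that a condition of the form $s\log d=o(n^{1/2})$ is necessary.

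### 1.1 Main contribution

Theorem 1 removes all sparsity and rank assumptions on the nuisance parameters. It compares with the procedure of LHCM as follows.

| | LHCM, rank one | LHCM, fixed rank $>1$ | Theorem 1, any rank |
|---|---|---|---|
| Assumed sparse | $\theta^0$, columns of $\Phi^0$ | all directions, columns of $\Phi^0$ | $\theta^0$, approximately |
| Remainder for $\theta^0$ | $s\lambda^2$ | $s^2\lambda^2$ | $s\lambda^2$ |
| Remainder for the correlation | $s^{3/2}\lambda^2$ | $s^{5/2}\lambda^2$ | $s\lambda^2$ |

The main device is a recursion that solves the *population* Hessian equation to sup-norm accuracy $O(\lambda)$, even when its exact solution is dense.

Theorem 2 shows that, for $d\ge n^{1+\epsilon}$, the remainder $s\lambda^2$ is optimal throughout the range $s\lambda^2\lesssim1$. It also gives the minimax rate under exact sparsity, which is smaller by a factor $\log d$ once $s\ge d^{1/2}$. The usual lower bounds for de-biased inference cover only $s\le d^{1/2-\epsilon}$. We go beyond that range with a chain of latent factors. Supplement A discusses related work and the origins of our tools.

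## 2. Mathematical Formalism

### 2.1 Structural Assumptions

Let $\rho_0=\Lambda_1\ge\Lambda_2\ge\cdots$ be the canonical correlations, padded with zeros. Fix $M>1$.

**Assumption 1 (Regularity).** We have $\|v^TZ\|_{\psi_2}\le M\|v\|_2$ for all $v$. The eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/M,M]$, and $\rho_0-\Lambda_2\ge1/M$.

**Assumption 2 (Sparsity of the leading pair).** For an integer $s\ge1$, $\sum_{l=1}^d\min(|\theta_l^0|/\lambda,1)\le s$.

Assumption 1 collects the regularity conditions of LHCM, and it identifies $\theta^0$ up to sign. Assumption 2 is the capped $\ell_1$ condition of Zhang and Zhang (2014). Let $\mathcal P(s)$ be the class of distributions satisfying both assumptions, and $\mathcal P_0(s)$ the subclass with $\|\theta^0\|_0\le s$.

### 2.2 Notation

The positive constants $c$ and $C$ may change from line to line. They depend only on $M$, and also on $\epsilon$ where that parameter appears. "With high probability" means with probability at least $1-C/d$. We take $n$ even.

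The map $\mathcal S_\tau$ is coordinatewise soft thresholding at level $\tau$, and $|z|\wedge\tau$ is the vector with entries $\min(|z_l|,\tau)$. For matrices, $\|\cdot\|_1$ is the entrywise $\ell_1$ norm. We write
$$A=\begin{pmatrix}0&\Sigma_{xy}\\ \Sigma_{yx}&0\end{pmatrix},\qquad B=\begin{pmatrix}\Sigma_x&0\\0&\Sigma_y\end{pmatrix}.$$
A hat on a function of $\Sigma$ means that $\Sigma$ is replaced by the second moment matrix of the subsample in use.

## 3. Methodology

We use the loss of LHCM,
$$h(x,y)=\tfrac12(x^T\Sigma_xx)^2+\tfrac12(y^T\Sigma_yy)^2-2x^T\Sigma_{xy}y,$$
with gradient $G$ and Hessian $H$. Put $\Phi^0=H(\theta^0)^{-1}$. Their Lemmas 1 and 2, together with the proof of the latter, give $G(\theta^0)=0$ and $2M^{-2}I\preceq H(\theta^0)\preceq8MI$.

On bounded sets, $H$ is Lipschitz in operator norm with a dimension-free constant. Hence there is a ball $\mathcal B$ about $\theta^0$, with radius depending only on $M$, on which
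$$\|I-\eta H(\theta)\|_{op}\le\gamma,\qquad \eta=\frac1{9M},\quad\gamma=1-\frac1{9M^3}.\tag{1}$$

### 3.1 A Thresholded Recursion in General

Suppose we seek the fixed point of a contraction $F$ that is available only through empirical versions. Let $T=\lceil\log n/(1-\gamma)\rceil$. From a subsample of size $\lfloor n/6\rfloor$, form disjoint batches of sizes $n_t=\lfloor n/\{12(t+1)^2\}\rfloor$ for $0\le t\le T$. Let $\hat F_t$ be the version of $F$ computed from batch $t$.

**Algorithm 1.** Given $z_0$, put $\tau=C_2\lambda$ and $w_0=\hat F_0(z_0)$. For $t=1,\dots,T$, compute
$$z_t=\mathcal S_\tau(w_{t-1}),\qquad w_t=w_{t-1}+\mathcal S_{\tau_t}\{\hat F_t(z_t)-\hat F_t(z_{t-1})\},$$
where $\tau_t=C_1(t+1)^6\lambda\|z_t-z_{t-1}\|_2$. Return $\hat z=z_{T+1}=\mathcal S_\tau(w_T)$.

**Lemma 1.** Let $F(z^*)=z^*$, and suppose $D=\|z_0-z^*\|_2+\||z^*|\wedge2\tau\|_2\le C_0$. Let $F$ be $\gamma$-Lipschitz in $\ell_2$ on the ball of radius $2D/(1-\gamma)$ about $z^*$. Suppose that $\|(\hat F_0-F)(z_0)\|_\infty\le C_1\lambda$, and that
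$$\|(\hat F_t-F)(z_t)-(\hat F_t-F)(z_{t-1})\|_\infty\le\tau_t$$
whenever $z_t$ and $z_{t-1}$ lie in that ball. If $C_2$ is large enough in terms of $C_0,C_1,\gamma$, then
$$\|F(\hat z)-\hat z\|_\infty\le2\tau,\qquad \|\hat z-z^*\|_k\le C\,\||z^*|\wedge2\tau\|_k\quad(k=1,2).$$

The first conclusion concerns the population map and needs no sparsity. The second shows that the algorithm exploits sparsity when it is present.

### 3.2 The De-biasing Method for SCCA

Divide the first half of the data into three parts, one for each of Stages 1–3. The second half is reserved for Stage 4.

**Stage 1.** Let $\hat\Pi$ be a solution, and $\tilde\rho$ the value, of the semidefinite program
$$\max\{\langle\hat A,\Pi\rangle-C_3\lambda\|\Pi\|_1:\ \Pi\succeq0,\ \langle\hat B,\Pi\rangle+C_3\lambda\|\Pi\|_1\le1\}.\tag{2}$$
Alternatively, obtain them from the exhaustive search
$$\max\{\langle\hat A,\Pi\rangle:\ \Pi=vv^T,\ \|v\|_0\le c_1\lambda^{-2},\ \langle\hat B,\Pi\rangle=1\}.\tag{3}$$
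Choose $z_0$ so that $z_0z_0^T$ is a best rank one approximation of $2\tilde\rho\hat\Pi$.

**Stage 2.** Run Algorithm 1 from $z_0$ with $F(z)=z-\eta G(z)$. Call the output $\hat\theta$.

**Stage 3.** For each $j\le d$, run Algorithm 1 from $0$ with $F(z)=z-\eta\{H(\hat\theta)z-e_j\}$. Call the output $\hat m_j$.

**Stage 4.** Compute
$$\hat\theta_j^{db}=\hat\theta_j-\hat m_j^T\hat G(\hat\theta),\qquad\hat\rho=\frac{\hat\theta^T\hat A\hat\theta}{\hat\theta^T\hat B\hat\theta}.$$

The tuning constants depend only on $M$. Neither $s$ nor the rank is used. With (2), the procedure runs in polynomial time.

### 3.3 Subtleties with Other Constructions

For linear regression, Javanmard and Montanari (2014) choose $m$ to make $\|\hat Hm-e_j\|_\infty$ small. Their argument conditions on the design, which determines $m$ and leaves the score centered. Assumption 1 provides no such conditioning in CCA.

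Computing $m$ on a separate sample centers the score. However, passing from $\hat H$ to $H$ by Hölder's inequality then costs $\lambda\|m\|_1$, which need not be small. Algorithm 1 avoids this cost because each empirical matrix acts only on a vector independent of it.

## 4. Asymptotic Theory for the De-biased Estimator

In Sections 4.1 and 4.2, Assumptions 1 and 2 hold, together with the following condition for a small $c_0=c_0(M)>0$.

**Condition 1.** Either $s\lambda\le c_0$ and Stage 1 uses (2), or $s\lambda^2\le c_0$ and Stage 1 uses (3).

We give $\theta^0$ the sign that brings it closest to $z_0$.

### 4.1 Properties of $\hat\theta$ and $\hat m_j$

**Proposition 1.** With high probability, for all $j\le d$:

(a) $\|\hat\theta-\theta^0\|_2\le Cs^{1/2}\lambda$ and $\|\hat\theta-\theta^0\|_1\le Cs\lambda$;

(b) $\|H(\hat\theta)\hat m_j-e_j\|_\infty\le C\lambda$ and $c\le\|\hat m_j\|_2\le C$;

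(c) $\|\hat m_j-\Phi_j^0\|_2\le C\||\Phi_j^0|\wedge\lambda\|_2+Cs^{1/2}\lambda$.

### 4.2 Theoretical Analyses

With $U=\alpha_0^TX$ and $V=\beta_0^TY$, define
$$\psi=2\rho_0^{1/2}\begin{pmatrix}X(\rho_0U-V)+\rho_0(U^2-1)\Sigma_x\alpha_0\\ Y(\rho_0V-U)+\rho_0(V^2-1)\Sigma_y\beta_0\end{pmatrix},\qquad\psi_\rho=UV-\frac{\rho_0}2(U^2+V^2).$$
Both have mean zero. Let $\bar\psi$ and $\bar\psi_\rho$ be their averages over the second half of the data.

**Theorem 1 (Asymptotic representation).** With high probability,
$$\max_{j\le d}\big|\hat\theta_j^{db}-\theta_j^0+\hat m_j^T\bar\psi\big|+\big|\hat\rho-\rho_0-\bar\psi_\rho\big|\le C\,\frac{s\log d}n.$$

Let $\hat\psi$ and $\hat\psi_\rho$ be the plug-in versions of $\psi$ and $\psi_\rho$ based on $(\hat\theta,\hat\rho,\hat\Sigma)$. Let $\hat\sigma_j^2$ and $\hat\sigma_\rho^2$ be the second-half averages of $(\hat m_j^T\hat\psi)^2$ and $\hat\psi_\rho^2$.

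**Corollary 1.** Suppose $d\to\infty$, $s\log d=o(n^{1/2})$, $\operatorname{cov}(\psi)\succeq c'I$ and $\operatorname{var}(\psi_\rho)\ge c'$ for a fixed $c'>0$. Then, for any $j=j(n)$,
$$(n/2)^{1/2}(\hat\theta_j^{db}-\theta_j^0)/\hat\sigma_j\to_dN(0,1),\qquad(n/2)^{1/2}(\hat\rho-\rho_0)/\hat\sigma_\rho\to_dN(0,1).$$
The variance conditions hold for Gaussian data with $\rho_0$ bounded away from one.

Exchanging the two halves gives a second estimator. Align its sign so that the two Stage 2 outputs have positive inner product, and let $\hat\theta^{cf}$ be the average of the two de-biased estimators. The linear term in Theorem 1 of LHCM is $\mathcal L=\Phi^0n^{-1}\sum_{i=1}^n\psi(Z_i)$.

**Corollary 2.** If every column of $\Phi^0$ has at most $k$ nonzero entries, then with high probability
$$\|\hat\theta^{cf}-\theta^0+\mathcal L\|_\infty\le C(s+k^{1/2})\lambda^2.$$

Thus the expansion of LHCM, with the same linear term, holds with remainder $s\lambda^2$ at every rank, even for $k$ of order $s^2$.

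### 4.3 Optimality

Here $M$ exceeds a suitable absolute constant, $p\ge q$, and $3\le s\le c_0n/\log d$. Since the sign of $x^0$ is not identified, we consider the risk
$$\mathfrak R(\mathcal P)=\inf_{\hat t}\sup_{P\in\mathcal P}E_P\big|\hat t-|x_1^0|\big|.$$
The first bound adapts a standard argument from sparse regression.

**Proposition 2.** If $s\le d^{1/2}$, then $\mathfrak R\{\mathcal P_0(s)\}\ge c\{n^{-1/2}+(s/n)\log(e+d/s^2)\}$. The same bound holds for estimating $\rho_0$. Both hold already for Gaussian models of rank one with $\Sigma_x=I$ and $\Sigma_y=I$.

Let $d\ge n^{1+\epsilon}$, and apply Proposition 2 at sparsity $\min(s,\lfloor n^{1/2}\rfloor)$. Together with Theorem 1, it shows that either target has minimax risk $O(n^{-1/2})$ if and only if $s\log d=O(n^{1/2})$. This confirms the threshold conjectured by LHCM. Our second theorem gives the rate beyond that threshold.

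**Theorem 2 (Minimax rates).** Fix $\epsilon\in(0,1]$. Suppose $d\ge n^{1+\epsilon}$ and $n$ is sufficiently large. Then
$$\mathfrak R\{\mathcal P(s)\}\asymp\frac1{\sqrt n}+\frac{s\log d}n.\tag{4}$$
If in addition $s\le n/\log^7n$, then
$$\mathfrak R\{\mathcal P_0(s)\}\asymp\frac1{\sqrt n}+\frac sn\log\Big(e+\frac d{s^2}\Big).\tag{5}$$

The estimator of Theorem 1, suitably truncated, attains (4). A further correction, given in Supplement F, attains (5). Our lower bounds involve a single informative coordinate of $Y$. Those of Supplement E therefore apply also to one coefficient in Gaussian linear regression with unknown design covariance.

**Remark 1 (Scope).** We do not determine the minimax rates for $d\le n^{1+o(1)}$, nor the rate for $\rho_0$ when $s\ge d^{1/2-o(1)}$. The estimators used for $s\lambda>c_0$ involve exhaustive search. Theorem 1 itself needs no lower bound on $d$ in terms of $n$.

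# Supplement

## A. Connection to Related Literature

The loss and the form of the one-step correction are due to LHCM. They build on the sparse PCA work of Janková and van de Geer (2018), which also assumes a sparse inverse Hessian. For score matching, Yu et al. (2020) replace that sparsity by bounded column $\ell_1$ norms. We need neither condition.

Rate-optimal estimation of the leading pair by thresholded gradient methods is known (Tan et al., 2018; Gao and Ma, 2021), as is semidefinite initialization (Gao et al., 2017). Such estimators can already reduce the remainder $s^2\lambda^2$ of LHCM to $s\lambda^2$ when $\Phi^0$ is sparse. The new ingredient in Theorem 1 is Proposition 1(b).

Algorithm 1 borrows the use of gradient differences from stochastic optimization (Nguyen et al., 2017). Its output in Stage 3 solves a perturbed population lasso, and van de Geer (2019) studied related surrogates for a dense precision column. Corollary 2 uses cross-fitting (Chernozhukov et al., 2018).

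The regression lower bounds of Cai and Guo (2017) assume $s\lesssim p^{a}$ for some $a<1/2$, a condition retained by Xie and Huang (2026). For dense coefficients and unknown covariance, impossibility results appear in Verzelen and Gassiat (2018) and Kong and Valiant (2018). Lu (2026) finds the dense minimax rate for $p\asymp n$, where the exponent depends on the condition number. We know of no earlier result giving (4) or (5) for $s>d^{1/2}$.

The proof of (5) uses moment matching and trigonometric approximation, which are established tools in functional estimation (Lepski et al., 1999; Cai and Low, 2011; Carpentier and Verzelen, 2019).

## B. Proof Preliminaries

For a batch of size $k$ and fixed vectors $a,b$, Bernstein's inequality (Vershynin, 2018, Section 2.8) gives
$$|a^T(\hat\Sigma-\Sigma)b|\le C\|a\|_2\|b\|_2\{(x/k)^{1/2}+x/k\}\tag{6}$$
with probability at least $1-2e^{-x}$.

Fix $z,z'\in\mathcal B$ and unit vectors $u,v,v'$. Each of
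$$u^TG(z),\qquad\frac{u^T\{G(z)-G(z')\}}{\|z-z'\|_2},\qquad u^TH(z)v,\qquad\nabla^3h(z)[u,v,v']\tag{7}$$
is a sum of boundedly many products of at most two forms $a^T\Sigma b$, with $\|a\|_2,\|b\|_2\le C$. For the second quantity, this follows from
$$(x^T\Sigma_xx)\Sigma_xx-(x'^T\Sigma_xx')\Sigma_xx'=(x^T\Sigma_xx)\Sigma_x(x-x')+\{(x+x')^T\Sigma_x(x-x')\}\Sigma_xx'.$$
Taking $x=C'(t+1)s'\log d$ in (6) proves the following.

**Fact 1.** Let $s'\ge1$ satisfy $s'\lambda^2\le1$, and fix $C'$. On batch $t$, the empirical version of any quantity in (7) has error at most $C(t+1)^6s'^{1/2}\lambda$, with probability at least $1-Cd^{-C'(t+1)s'}$. The case $t=0$ applies to any subsample of size proportional to $n$.

We always apply Fact 1 conditionally on the previously used data. To maximize a bilinear form over $k$-sparse unit vectors, we use $1/4$-nets on each support. These have at most $(9d)^k$ points in total and cost a factor of two.

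## C. Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1.* Soft thresholding is 1-Lipschitz in each coordinate. If $|e|\le\tau$, then $\mathcal S_\tau(x+e)$ lies between $0$ and $x$ and is within $2\tau$ of $x$. Thus
$$|\mathcal S_\tau(x+e)|\le|x|,\qquad|\mathcal S_\tau(x+e)-x|\le|x|\wedge2\tau.\tag{8}$$
Writing $w_0=z^*+\{F(z_0)-z^*\}+(\hat F_0-F)(z_0)$, we obtain $\|z_1-z^*\|_2\le D$, and so $\|z_1-z_0\|_2\le2D$.

While the iterates stay in the ball, the first inequality in (8), at level $\tau_t$, gives
$$\|z_{t+1}-z_t\|_2\le\|w_t-w_{t-1}\|_2\le\|F(z_t)-F(z_{t-1})\|_2\le2\gamma^tD.$$
By induction, they never leave the ball.

Put $\xi=w_T-F(\hat z)$. Telescoping and the second inequality in (8) give
$$\|\xi\|_\infty\le C_1\lambda+2\sum_{t=1}^T\tau_t+2\gamma^{T+1}D\le\tau/2$$
for large $C_2$, because $\sum_t(t+1)^6\gamma^{t-1}<\infty$ and $\gamma^T\le1/n$. Since $\hat z=\mathcal S_\tau\{F(\hat z)+\xi\}$, the first conclusion follows.

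Let $v=F(\hat z)-z^*$, so that $\|v\|_2\le\gamma\|\hat z-z^*\|_2$. Split $v_l+\xi_l$ into a part of size at most $\tau$ and an excess. Then (8) gives
$$|\hat z_l-z_l^*|\le|z_l^*|\wedge2\tau+(|v_l|-\tau/2)_+.$$
Taking $\ell_2$ norms yields $(1-\gamma)\|\hat z-z^*\|_2\le\||z^*|\wedge2\tau\|_2$. The $\ell_1$ bound follows from $(|v_l|-\tau/2)_+\le v_l^2/(2\tau)$ and $\||z^*|\wedge2\tau\|_2^2\le2\tau\||z^*|\wedge2\tau\|_1$. ∎

*Proof of Proposition 1.* **Step 1: the starting point.** We first show that, with high probability,
$$\langle B,\hat\Pi\rangle\le1+\delta,\qquad\langle A,\hat\Pi\rangle\ge\rho_0-\delta,\qquad|\tilde\rho-\rho_0|\le\delta,\tag{9}$$
where $\delta=Cs\lambda$ for (2) and $\delta=Cc_1^{1/2}$ for (3).

For (2), choose $C_3$ so that every entry of $\hat\Sigma-\Sigma$ is at most $C_3\lambda$ in absolute value with high probability. Then $\langle B,\hat\Pi\rangle\le1$ and $\tilde\rho\le\langle A,\hat\Pi\rangle\le\rho_0$. Assumption 2 gives $\|\theta^0\|_1\le s^{1/2}\|\theta^0\|_2+s\lambda\le Cs^{1/2}$. Hence $\theta^0\theta^{0T}/\{2\rho_0(1+Cs\lambda)\}$ is feasible, with value at least $\rho_0-Cs\lambda$.

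For (3), a net argument and (6) show that the quadratic forms of $\hat A-A$ and $\hat B-B$ are at most $Cc_1^{1/2}$ in absolute value on all $c_1\lambda^{-2}$-sparse unit vectors. Deleting the entries of $\theta^0$ of size less than $\lambda$ leaves an $s$-sparse vector within $s^{1/2}\lambda$ of $\theta^0$. When $c_0\le c_1$, a multiple of this vector is feasible, and (9) follows.

Now put $\tilde\Pi=B^{1/2}\hat\Pi B^{1/2}$, $u=B^{1/2}\theta^0/(2\rho_0)^{1/2}$ and $f=u^T\tilde\Pi u$. The unit vector $u$ is an eigenvector of $B^{-1/2}AB^{-1/2}$ with eigenvalue $\rho_0$, and the other eigenvalues are at most $\Lambda_2$. So (9) gives $\rho_0-\delta\le\rho_0f+\Lambda_2(1+\delta-f)$, whence $1-f\le2M\delta$. Therefore
$$\|\tilde\Pi-uu^T\|_F^2\le(1+\delta)^2+1-2f\le C\delta,$$
which implies $\|z_0z_0^T-\theta^0\theta^{0T}\|_F^2\le C\delta$. Finally, $\|zz^T-\theta\theta^T\|_F^2\ge\|z-\theta\|_2^2\|z+\theta\|_2^2/2$ for all $z,\theta$. Since $\|\theta^0\|_2\ge c$, we get $\|z_0-\theta^0\|_2\le C\delta^{1/2}$.

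**Step 2: part (a).** By (1), the map of Stage 2 is $\gamma$-Lipschitz on $\mathcal B$, with fixed point $\theta^0$. Assumption 2 gives $\||\theta^0|\wedge2\tau\|_k\le Cs^{1/k}\lambda$ for $k=1,2$. Choose $c_1$, and then $c_0$, so small that the ball in Lemma 1 lies in $\mathcal B$. Fact 1 with $s'=1$ and $C'=4$, and a union bound over coordinates and batches, verifies the noise conditions for large $C_1$. Lemma 1 now gives (a).

**Step 3: parts (b) and (c).** Since $\hat\theta\in\mathcal B$, the map of Stage 3 is globally $\gamma$-Lipschitz. Its fixed point $z^*=H(\hat\theta)^{-1}e_j$ is bounded, and $D\le2\|z^*\|_2$. Fact 1 verifies the noise conditions simultaneously for all $j$.

Lemma 1 gives the two upper bounds in (b). The lower bound follows from $\|H(\hat\theta)\hat m_j\|_2\ge1-C\lambda$. Part (c) follows from the $\ell_2$ bound in Lemma 1 and $\|z^*-\Phi_j^0\|_2\le C\|\hat\theta-\theta^0\|_2$. ∎

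## D. Proofs of Theorem 1, Its Corollaries and Proposition 2

*Proof of Theorem 1.* Condition on the first half of the data, on the event of Proposition 1. With $\Delta=\hat\theta-\theta^0$,
$$\hat\theta_j^{db}-\theta_j^0=\{e_j-H(\hat\theta)\hat m_j\}^T\Delta+\hat m_j^T\{H(\hat\theta)\Delta-G(\hat\theta)\}-\hat m_j^T(\hat G-G)(\hat\theta).$$
The first term is bounded by $C\lambda\|\Delta\|_1\le Cs\lambda^2$. By Taylor's theorem and $G(\theta^0)=0$, the second is bounded by $C\|\Delta\|_2^2\le Cs\lambda^2$.

For the third term, Fact 1 gives, simultaneously in $j$,
$$\hat m_j^T(\hat G-G)(\hat\theta)=\hat m_j^T\hat G(\theta^0)+O(\lambda\|\Delta\|_2).$$
The first block of $\hat G(\theta^0)-\bar\psi$ is $2\{x^{0T}(\hat\Sigma_x-\Sigma_x)x^0\}(\hat\Sigma_x-\Sigma_x)x^0$, and the second block is analogous. By (6), $\max_j|\hat m_j^T\{\hat G(\theta^0)-\bar\psi\}|\le C\lambda^2$. This proves the bound for $\hat\theta^{db}$.

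Since $(A-\rho_0B)\theta^0=0$, inequality (6) also gives
$$\hat\theta^T(\hat A-\rho_0\hat B)\hat\theta=2\rho_0\bar\psi_\rho+\Delta^T(A-\rho_0B)\Delta+O(\lambda\|\Delta\|_2).$$
Divide by $\hat\theta^T\hat B\hat\theta=2\rho_0+O(s^{1/2}\lambda)$ and use $|\bar\psi_\rho|\le C\lambda$ to obtain the bound for $\hat\rho$. ∎

*Proof of Corollary 1.* Given the first half, $\hat m_j^T\psi$ has bounded moments and variance bounded below. The Berry–Esseen theorem therefore applies conditionally, and the remainder in Theorem 1 is $o(n^{-1/2})$.

The variable $\hat m_j^T\hat\psi$ is a linear combination of a constant and boundedly many products $(a^TZ)(b^TZ)$, with $a,b$ determined by the first half. These vectors and the coefficients are within $o_p(1)$ of their counterparts in $\hat m_j^T\psi$. Chebyshev's inequality then shows that $\hat\sigma_j^2$ is consistent for the conditional variance. The same argument applies to $\hat\rho$.

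For Gaussian data, $\operatorname{var}(\psi_\rho)=(1-\rho_0^2)^2$. In canonical coordinates, $\psi/(2\rho_0^{1/2})$ splits into uncorrelated blocks of size at most two. For $k\ge2$, the $k$th block has variances $1-\rho_0^2$ and correlation $-\rho_0\Lambda_k$. The first block is $(2\rho_0U^2-UV-\rho_0,\ 2\rho_0V^2-UV-\rho_0)$. Its difference and sum are uncorrelated, with variances $16\rho_0^2(1-\rho_0^2)$ and at least $2(1-\rho_0)^2$, respectively. ∎

*Proof of Corollary 2.* Proposition 1(c) gives $\|\hat m_j-\Phi_j^0\|_2\le C(k^{1/2}+s^{1/2})\lambda$. By (6), $\max_j|(\hat m_j-\Phi_j^0)^T\bar\psi|\le C(k^{1/2}+s^{1/2})\lambda^2$. Proposition 1(a) shows that the signs are aligned correctly. Now average the two expansions from Theorem 1. ∎

*Proof of Proposition 2.* Take Gaussian models with identity marginal covariances, in which only $Y_1$ is correlated with $X$. Comparing $\operatorname{cov}(X,Y_1)=e_1/2$ with $(1/2+cn^{-1/2})e_1$ gives the term $n^{-1/2}$ by Le Cam's two-point method.

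For the other term, let $k=s-2$, and form $k$ disjoint groups of $b=\lfloor(p-1)/k\rfloor$ coordinates. Let $v\in\mathbb R^{p-1}$ equal $a>0$ at one uniformly chosen position in each group and zero elsewhere, where $3na^2=\log(1+b/k)$. Take $\operatorname{cov}(X,Y_1)=(1/2,v)$. Then $\rho_0^2=1/4+ka^2$ and $|x_1^0|=1/(2\rho_0^{1/2})$. Both targets differ from their values at $v=0$ by at least $cka^2\ge c(s/n)\log(e+d/s^2)$.

The model depends on $v$ only through the covariance $(4/3)^{1/2}v$ between $X_{-1}$ and the standardized residual $Y_1-X_1/2$. With $v'$ an independent copy of $v$, the $\chi^2$ divergence of the mixture from the model $v=0$ satisfies
$$1+\chi^2=E(1-\tfrac43v^Tv')^{-n}\le Ee^{3nv^Tv'}=(1+1/k)^k\le e.$$
The total variation distance is thus bounded away from one, and Le Cam's method applies. ∎

## E. Proof of Theorem 2: Reduction and Lower Bounds

Truncate $|\hat\theta_1^{db}|$ at $(2M)^{1/2}$. Since $d\ge n$, Theorem 1 gives the upper bound in (4). If $s\le d^{1/2-\epsilon/6}$, this bound and Proposition 2 prove both (4) and (5).

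In Supplements E and F we therefore assume $s>d^{1/2-\epsilon/6}$. As $n\le d^{1-\epsilon/2}$, this implies
$$s^2\ge nd^{\epsilon/6},\qquad n\le d\le n^3.\tag{10}$$

### E.1 A chain of latent factors

Put $K=\lceil4/\epsilon\rceil+1$, $J=2K+1$ and $N=\lceil32n/(\epsilon\log n)\rceil$. Form $J$ layers of coordinates, each consisting of $N$ groups of size $\lceil n^\epsilon\rceil$. For large $n$, they use at most $p-2$ coordinates.

For each layer $k$, let $u_k$ be a random unit vector with one entry $\pm N^{-1/2}$ in each group and zeros elsewhere. All positions and signs are independent, and the signs are fair. The *collision probability* of a group is the probability that two independent draws choose the same position.

The $u_k$ are drawn once. For $\sigma\in\{\pm1\}$, each observation is generated by
$$X_1=\sigma\zeta_0+g_0,\qquad W_k=(\zeta_{k-1}+\zeta_k)u_k+g_k\quad(1\le k\le J),$$
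where the scalars $\zeta_k,g_0$ and the vectors $g_k$ are independent standard Gaussians. Let $P_\sigma$ be the law of $n$ observations of $(X_1,W_1,\dots,W_J,\zeta_J)$.

**Lemma 2.** The total variation distance between $P_+$ and $P_-$ tends to zero, uniformly over position distributions whose average collision probability in each layer is at most $n^{-3\epsilon/4}$.

*Proof.* Bold symbols collect the $n$ observations. Condition each $\boldsymbol\zeta_k$ on $\|\boldsymbol\zeta_k\|_2^2\le2n$. This changes $P_\pm$ by $o(1)$ in total variation, and it preserves independence and symmetry. For any $v$ independent of $\boldsymbol\zeta_k$ with $\|v\|_2^2\le2n$,
$$E\exp\{\langle\boldsymbol\zeta_k,v\rangle^2/(8n)\}\le2.\tag{11}$$

**Step 1: one layer.** Write $\boldsymbol\xi=\boldsymbol\zeta_{k-1}+\boldsymbol\zeta_k$. Given $(u_k,\boldsymbol\xi)$, the likelihood ratio of $\mathbf W_k$ against pure noise is $L=\exp(\boldsymbol\xi^T\mathbf W_ku_k-\|\boldsymbol\xi\|_2^2/2)$. Under pure noise, two such ratios satisfy $E(LL')=\exp(\langle u_k,u_k'\rangle\langle\boldsymbol\xi,\boldsymbol\xi'\rangle)$.

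Let $\pi_g$ be the collision probabilities of the layer, and put $\kappa=n^{-\epsilon/4}$. For independent $u_k,u_k'$ and $|y|\le8n$,
$$\phi(y):=Ee^{y\langle u_k,u_k'\rangle}=\prod_g[1+\pi_g\{\cosh(y/N)-1\}]\le e^{\kappa y^2/n}.$$
Here we used $\cosh x-1\le x^2e^{|x|}/2$ and $e^{8n/N}\le n^{\epsilon/4}$.

The inner product $\langle\boldsymbol\xi,\boldsymbol\xi'\rangle$ is a sum of four inner products of latent vectors. Suppose each of these, say $Q$, satisfies $\log Ee^{Q^2/(32n)}\le\mu$. For large $n$, the Hölder and Jensen inequalities give
$$E\phi(\langle\boldsymbol\xi,\boldsymbol\xi'\rangle)^2\le\prod_Q\big(Ee^{32\kappa Q^2/n}\big)^{1/4}\le e^{1024\kappa\mu}.\tag{12}$$

**Step 2: decay along the chain.** Let $\mathcal D_k=(\mathbf X_1,\mathbf W_1,\dots,\mathbf W_k)$. Draw $\boldsymbol\zeta_k$ and $\boldsymbol\zeta_k'$ independently from the posterior given $\mathcal D_k$, and set
$$f=\exp\{\langle\boldsymbol\zeta_k,\boldsymbol\zeta_k'\rangle^2/(32n)\},\qquad\mu_k=\max(1,\log Ef).$$
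The norm constraint gives $\mu_0\le n$.

Let $E_0$ denote expectation under the following law. The data $\mathcal D_{k-1}$ have their true distribution. Two copies of $(\boldsymbol\zeta_{k-1},\boldsymbol\zeta_k,u_k)$ are drawn independently given $\mathcal D_{k-1}$. The layer $\mathbf W_k$ is independent pure noise.

Let $\bar L=E_0(L\mid\mathcal D_k)$. Bayes' formula and the Cauchy–Schwarz inequality give
$$Ef=E_0\frac{fLL'}{\bar L}\le\{E_0(f^2LL')\}^{1/2}\Big(E_0\frac{LL'}{\bar L^2}\Big)^{1/2}=\big[E_0\{f^2\phi(\langle\boldsymbol\xi,\boldsymbol\xi'\rangle)\}\big]^{1/2}.$$
Under $E_0$, the vectors $\boldsymbol\zeta_k$ and $\boldsymbol\zeta_k'$ are fresh prior draws. Thus (11) gives $E_0f^4\le2$, and (12) holds with $\mu=\mu_{k-1}$. Another application of Cauchy–Schwarz gives $\log Ef\le\frac14\log2+256\kappa\mu_{k-1}$, and so
$$\mu_k\le\max(1,512\kappa\mu_{k-1}).$$
Since $(512\kappa)^Kn\to0$, we have $\mu_K=1$ for large $n$. Starting at the other end gives the same bound for two posterior draws of $\boldsymbol\zeta_{K+1}$ given $(\boldsymbol\zeta_J,\mathbf W_J,\dots,\mathbf W_{K+2})$.

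**Step 3: the middle layer.** Let $\tilde P_\sigma$ be $P_\sigma$ with $\mathbf W_{K+1}$ replaced by pure noise. The two sides of the chain are then independent. Draw two posterior copies of $\boldsymbol\xi=\boldsymbol\zeta_K+\boldsymbol\zeta_{K+1}$ given these sides. Step 2 controls the two same-side inner products, and (11) controls the two cross products. By (12),
$$1+\chi^2(P_\sigma\,\|\,\tilde P_\sigma)=E\phi(\langle\boldsymbol\xi,\boldsymbol\xi'\rangle)\le e^{512\kappa}\to1.$$
Finally, $\tilde P_+=\tilde P_-$. Indeed, changing the signs of $\zeta_0,\dots,\zeta_K$ and $u_1,\dots,u_K$ preserves their law and leaves $W_1,\dots,W_K$ unchanged, but reverses $\sigma$. ∎

### E.2 The lower bound in (4)

Take uniform positions. Let
$$X=(X_1,X_2,W_1+g_1',\dots,W_J+g_J'),$$
padded with independent standard Gaussians, where $X_2$ and the $g_k'$ are further independent standard Gaussians.

Given the $u_k$, the vector $(\sigma X_1,u_1^T(W_1+g_1'),\dots,u_J^T(W_J+g_J'))$ has a tridiagonal covariance matrix $\Gamma$. Its diagonal is $(2,4,\dots,4)$ and its off-diagonal entries are one, so $I\preceq\Gamma\preceq6I$. Let $(a_0,\dots,a_J)$ be the last column of $\Gamma^{-1}$. These are the regression coefficients of $\zeta_J$ on that vector. They satisfy $|a_k|\le1$ and $|a_0|=1/\det\Gamma\ge6^{-J-1}$.

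For $0<\delta\le1/2$ and an independent standard Gaussian $g''$, set
$$Y_1=X_2+\delta(\zeta_J+a_0X_1)+g''.$$
Let the other coordinates of $Y$ be independent standard Gaussians. The regression vector of $Y_1$ on $X$ is
$$b=\big(\delta a_0(1+\sigma),\,1,\,\delta a_1u_1,\dots,\delta a_Ju_J,\,0\big).$$

We have $\operatorname{var}(Y_1)\le3$, $\rho_0^2\ge1/3$ and $\Lambda_2=0$, so Assumption 1 holds. Moreover, $x^0$ is $b$ multiplied by a factor in $[c,1]$. Hence $x_1^0=0$ for $\sigma=-1$, while $|x_1^0|\ge c\delta$ for $\sigma=1$.

By (10), the sum in Assumption 2 is at most $3+\delta JN^{1/2}/\lambda\le3+C\delta/\lambda^2$. We may therefore take $\delta=cs\lambda^2$. The data are obtained from those of Lemma 2 by a randomization that does not depend on $\sigma$ or the $u_k$. Le Cam's method gives $\mathfrak R\{\mathcal P(s)\}\ge cs\lambda^2$. By (10), this proves (4). ∎

### E.3 The lower bound in (5)

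We perturb the preceding model so that most entries of $b$ cancel, without revealing their signs. Take $\delta=cs/n\le\log^{-7}n$, and put $R^2=(\epsilon/8)\log n$ and $D=\lceil10\log n\rceil$.

**Step 1: a nearly symmetric law.** Let $0\le\beta\le R/2$. For a polynomial $P$ of degree at most $D$, Bernstein's polynomial inequality states that $|P'(x)|\le D(R^2-x^2)^{-1/2}\sup_{[-R,R]}|P|$. Therefore
$$|P(\beta)-P(-\beta)|\le(3\beta D/R)\sup_{[-R,R]}|P|.$$
By the Hahn–Banach and Riesz theorems, the functional $P\mapsto P(\beta)-P(-\beta)$ is represented by a signed measure on $[-R,R]$ of total variation at most $3\beta D/R$. After antisymmetrizing, we may take this measure to be odd.

Add a unit mass at $-\beta$ to its positive part and normalize. The resulting law $\pi_\beta$ has mass at least $1-3\beta D/R$ at $-\beta$, and its odd moments up to order $D$ vanish.

**Step 2: the perturbed model.** Let $v=\operatorname{var}(Y_1\mid X)\in[1,2]$, which depends on neither $\sigma$ nor the $u_k$. Let $\Xi=\operatorname{cov}(X\mid Y_1)$, so that $I/3\preceq\Xi\preceq6I$. Gaussian conditioning gives $E(X\mid Y_1)=\Xi bY_1/v$. Replacing $X$ by
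$$X'=X+\Xi fY_1$$
therefore makes the canonical direction proportional to $b/v+f$. If $f$ is supported on the layers and $\|f\|_2\le1$, then Assumption 1 still holds. In that case $|x_1^0|$ is still $0$ for $\sigma=-1$ and at least $c\delta$ for $\sigma=1$.

Put $\nu=1/(4n^{1/2})$. The nonzero entries of $b/v$ in layer $k$ equal $\pm\nu\beta_k$, where $\beta_k\le C\delta(\log n)^{1/2}$ is deterministic. At each such entry set $f_l=\pm\nu t_l$, with the same sign and with independent $t_l\sim\pi_{\beta_k}$. Set $f_l=0$ elsewhere.

Each of these entries of $b/v+f$ is nonzero with probability at most $C\delta\log n$. The expected number of nonzero ones is thus at most $C\delta n$. Also $Et_l=0$ and $Et_l^2\le C\delta\log^2n=o(1)$, so
$$E\|f\|_2^2=o(1),\qquad E\langle f,u_k\rangle^2=o(1/n).$$
By Markov's inequality, the model belongs to $\mathcal P_0(s)$ and has $\|f\|_2\le1$ with prior probability at least $0.9$, provided the constant in $\delta$ is small.

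**Step 3: reduction to side information.** The matrix $\Xi$ acts as $2I$ on vectors supported on the layers and orthogonal to all the $u_k$. Thus replacing $\Xi f$ by $2f$ costs, over all $n$ observations, an expected Kullback–Leibler divergence of at most $Cn\sum_kE\langle f,u_k\rangle^2=o(1)$.

After this replacement, $f_l$ enters only through the column $\mathbf g_l'+2f_l\mathbf Y_1$. Let $O_l$ be $f_l/\nu$ plus an independent standard Gaussian. With probability tending to one, $4\nu^2\|\mathbf Y_1\|_2^2\le1$. On this event, the component of the column along $\mathbf Y_1$ can be generated as $2\nu\|\mathbf Y_1\|_2O_l$ plus independent Gaussian noise. Its other components are pure noise.

It therefore suffices to show that $\sigma$ cannot be detected from the data of Lemma 2 together with $O=(O_l)$.

**Step 4: the side information is harmless.** Let $\varphi$ be the standard Gaussian density. By the Hermite expansion and Cauchy–Schwarz, the $L_1$ distance between $\pi_\beta*\varphi$ and its reflection is at most
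$$\Big(\sum_{j>D}4R^{2j}/j!\Big)^{1/2}\le Cn^{-5}.$$
At total cost $O(JNn^{-5})$, we may therefore replace each $\pi_{\beta_k}$ by its symmetrization in the law of $O$. Then $O$ depends only on the positions. Given $O$, the groups remain independent and the signs remain fair.

The posterior probability of position $l$ in its group is proportional to $\ell(O_l)$, where
$$\ell(x)=E\{e^{-t^2/2}\cosh(tx)\},\qquad t\sim\pi_{\beta_k}.$$
We have $\ell\ge e^{-Et^2/2}\ge1/2$ and $\int\ell^2\varphi\le e^{R^2}$. The expected posterior collision probability equals the expected posterior mass of the true position. It is therefore at most $2n^{-\epsilon}\int\ell^2\varphi\le2n^{-7\epsilon/8}$.

By Markov's inequality, Lemma 2 applies conditionally on $O$ with probability tending to one. The two mixtures are thus at total variation distance $o(1)$. Restricting each prior to the event of probability $0.9$ in Step 2 adds at most $0.2$. Le Cam's method gives $\mathfrak R\{\mathcal P_0(s)\}\ge cs/n$. Together with Proposition 2 and (10), this proves the lower bound in (5). ∎

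## F. Proof of Theorem 2: The Upper Bound in (5)

Put $\bar\lambda=s^{1/2}\lambda$ and $L=\log(e+d/s^2)$. By (10) and $s\le n/\log^7n$,
$$\lambda\le\bar\lambda^2,\qquad\lambda+\bar\lambda^3\log^2d\le Cs/n,\qquad\bar\lambda^2\log d=o(1).\tag{13}$$
We divide the sample into a fixed number of equal parts and use a fresh part for each estimation below. This changes batch sizes only by constant factors. The bounds in Steps 1–3 hold with high probability.

**Step 1: a second order expansion.** Keep only the $s$ largest entries of the Stage 2 output, and still call it $\hat\theta$. This at most doubles its error. So $\Delta=\hat\theta-\theta^0$ is $2s$-sparse, with $\|\Delta\|_2\le C\bar\lambda$.

Write $H=H(\hat\theta)$, and compute $m=\hat m_1$ as in Stage 3. Let $Q=\frac12\nabla^2(m^TG)(\hat\theta)$, so that $\|Q\|_{op}\le C$. Expanding $G(\theta^0)=0$ about $\hat\theta$ gives
$$\theta_1^0=\hat\theta_1-m^TG(\hat\theta)-(e_1-Hm)^T\Delta-\Delta^TQ\Delta+O(\bar\lambda^3).\tag{14}$$
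The term $m^TG(\hat\theta)$ can be estimated with error $O(\lambda)$. It remains to estimate the next two terms.

**Step 2: matrix approximate inverses.** Let $\|E\|_{(s)}$ be the maximum of $|u^TEv|$ over $2s$-sparse unit vectors $u,v$. Given a known matrix $\Theta_0$ with $\|\Theta_0\|_{op}\le C$, use successive batches to choose
$$\Theta_{t+1}\in\arg\min\big\{\|E-\Theta_t(I-\eta\hat H_t)\|_{(s)}:\ \|E\|_{op}\le\gamma^{t+1}\|\Theta_0\|_{op}\big\}.$$
The matrix $\Theta_t(I-\eta H)$ is feasible. Fact 1 with $s'=s$ and a net argument therefore give
$$\|\Theta_{t+1}-\Theta_t(I-\eta H)\|_{(s)}\le C(t+1)^6\gamma^t\bar\lambda.$$
By telescoping, $\Theta=\eta\sum_{t\le T}\Theta_t$ satisfies $\|\Theta\|_{op}\le C$ and $\|\Theta H-\Theta_0\|_{(s)}\le C\bar\lambda$.

Apply this construction first with $\Theta_0=I$. Apply it again with $\Theta_0$ a matrix nearest to $\hat Q$ in $\|\cdot\|_{(s)}$ among those of operator norm at most $C$. By Fact 1, this second $\Theta_0$ is within $C\bar\lambda$ of $Q$ in $\|\cdot\|_{(s)}$. We obtain matrices $\Theta,\Theta'$ of bounded operator norm with
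$$\|\Theta H-I\|_{(s)}+\|\Theta'H-Q\|_{(s)}\le C\bar\lambda.\tag{15}$$

**Step 3: reduction to two mean vectors.** The formulas for $G(\hat\theta)$ and $Hm$ are linear in $\Sigma$ apart from four scalar factors, such as $\hat x^T\Sigma_x\hat x$. Replace these scalars by fresh estimates, and call the resulting vectors $g$ and $g'$. They differ from $G(\hat\theta)$ and $Hm$ by $O(\lambda)$ in $\ell_2$. In particular, $\|g-H\Delta\|_2\le C\bar\lambda^2$. Define
$$w=\Theta g,\qquad r=e_1-g'+\Theta'g.$$

Condition on the data used so far. Then $w$ and $r$ are known affine functions of $\Sigma$. Substituting $Z_iZ_i^T$ for $\Sigma$ gives unbiased observations $w^{(i)}$ and $r^{(i)}$, whose projections on unit vectors have bounded sub-exponential norms.

Let $S$ be the union of the support of $\Delta$ and the positions of the $2s$ largest entries of $|w-\Delta|$. Then $|S|\le4s$. Proposition 1(b) and (15) give
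$$\|r\|_2\le C,\qquad\|r_S\|_2+\|w\|_2\le C\bar\lambda,\qquad\|(w-\Delta)_S\|_2\le C\bar\lambda^2,\qquad\max_{l\notin S}|w_l|\le C\bar\lambda\lambda.\tag{16}$$
Using (15) and then (16),
$$(e_1-Hm)^T\Delta+\Delta^TQ\Delta=r^T\Delta+O(\bar\lambda^3)=\sum_{l\in S}r_lw_l+O(\bar\lambda^3).\tag{17}$$

**Step 4: the estimator.** Take three fresh parts, each of size $n'\asymp n$. From the first, compute the sample means $\tilde r,\tilde w$, and set
$$a_l=n^{1/2}(|\tilde r_l|+|\tilde w_l|),\qquad\mathcal K=\{l:a_l^2\ge C_4L\},\qquad\omega_l=c_2n^{1/2}\min\{a_l,(\log d)^{1/2}\}.$$
Here $C_4\ge1$ is large and $c_2$ is small. From the second part, compute the sample mean $\hat r$. From the third, compute, for $l\in\mathcal K$,
$$\hat P_l=\frac1{n'}\sum_iw_l^{(i)}-\frac1{\omega_l}\operatorname{Im}\prod_i\Big(1+\frac{\mathrm i\,\omega_lw_l^{(i)}}{n'}\Big).$$
We estimate the sum in (17) by $\hat b=\sum_{l\in\mathcal K}\hat r_l\hat P_l$.

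Given the first part, $\hat P_l$ has mean $P_l(w_l)$, where
$$P_l(x)=x-\omega_l^{-1}\operatorname{Im}(1+\mathrm i\omega_lx/n')^{n'}.$$
For $|x|\le C\bar\lambda$, (13) gives $|1+\mathrm i\omega_lx/n'|^{n'}\le2$. Also $P_l(0)=P_l'(0)=P_l''(0)=0$. Hence, on this interval,
$$|P_l(x)-x|\le2/\omega_l,\qquad|P_l(x)|\le\min(3|x|,\ \omega_l^2|x|^3).\tag{18}$$

Put $\xi_l=n^{1/2}(|\tilde r_l-r_l|+|\tilde w_l-w_l|)$. Then $E\xi_l^2\le C$, and Bernstein's inequality gives $\Pr(\xi_l>x)\le4e^{-cx^2}$ for $x\le n^{1/2}$.

**Step 5: the bias.** Given the first part, the bias of $\hat b$ for $\sum_Sr_lw_l$ is
$$\sum_{\mathcal K\setminus S}r_lP_l(w_l)-\sum_{S\setminus\mathcal K}r_lw_l+\sum_{S\cap\mathcal K}r_l\{P_l(w_l)-w_l\}.$$
By (16) and (18), the first sum is bounded by
$$Cn\log d\,(\bar\lambda\lambda)^2\|r\|_2\|w\|_2\le C\bar\lambda^3\log^2d.$$
In the second sum, $n|r_lw_l|\le(a_l+\xi_l)^2\le C(L+\xi_l^2)$. In the third, $n^{1/2}|r_l|\le a_l+\xi_l$ and $a_l\ge1$, so each term is bounded by
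$$\frac{2|r_l|}{\omega_l}\le\frac{C(1+\xi_l)}n+\frac{C|r_l|}{(n\log d)^{1/2}}.$$
Since $\|r_S\|_1\le Cs\lambda$, the expected absolute value of the conditional bias is at most $CsL/n$.

**Step 6: the variance.** Write $w_l^{(i)}=w_l+\tilde w_l^{(i)}$, and expand the product in $\hat P_l$ as
$$\sum_{I\subset\{1,\dots,n'\}}(\mathrm i\omega_l/n')^{|I|}(1+\mathrm i\omega_lw_l/n')^{n'-|I|}\prod_{i\in I}\tilde w_l^{(i)}.$$
Terms with different $I$ are uncorrelated. For $|I|=k$, the vector $(\prod_{i\in I}\tilde w_l^{(i)})_l$ has covariance equal to the $k$th entrywise power of $\operatorname{cov}(w^{(1)})$. This is a principal submatrix of the $k$th tensor power, so its operator norm is at most $C^k$. Thus, for any fixed vector $v$,
$$\operatorname{var}\Big(\sum_{\mathcal K}v_l\hat P_l\Big)\le\sum_{k\ge1}\frac{C^k}{k!\,n^k}\sum_{\mathcal K}v_l^2\omega_l^{2k-2}\le\frac Cn\sum_{\mathcal K}v_l^2e^{C\omega_l^2/n}.$$

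Now $E\hat r_l^2\le r_l^2+C/n$, and (18) gives $\operatorname{var}\{\sum_{\mathcal K}\hat r_lP_l(w_l)\}\le C/n$. Choose $c_2$ so small that $e^{C\omega_l^2/n}\le d^{\epsilon/6}$. The conditional variance of $\hat b$ is then at most
$$\frac{Cd^{\epsilon/6}}n+\frac C{n^2}\sum_{\mathcal K}e^{C\omega_l^2/n}.$$

By (16), at most $Cn$ indices have $n^{1/2}(|r_l|+|w_l|)>1$. They contribute at most $Cd^{\epsilon/6}/n$. Every other index has $a_l\le1+\xi_l$. For large $C_4$ and small $c_2$, the tail bound on $\xi_l$ then gives
$$\Pr(l\in\mathcal K)\le4e^{-2L},\qquad Ee^{2C\omega_l^2/n}\le C.$$
By Cauchy–Schwarz, these indices contribute at most $Cde^{-L}/n^2\le Cs^2/n^2$ in expectation. By (10), the expected conditional variance is at most $Cs^2/n^2$.

**Step 7: conclusion.** Combine (13), (14) and (17) with Steps 5 and 6. The estimator
$$\min\big\{|\hat\theta_1-m^T\hat G(\hat\theta)-\hat b|,\ (2M)^{1/2}\big\}$$
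has risk at most $CsL/n+C/d\le CsL/n$ over $\mathcal P_0(s)$. This completes the proof of Theorem 2. ∎
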